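# Affine plane curves of Euler characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the regularity conjecture of Borodzik and Żołądek on affine plane curves of Euler characteristic zero holds, in its coordinate-free form, with at most finitely many exceptions. We also show that smooth rational affine surfaces of log general type with bounded Euler characteristic and without affine lines form finitely many discrete series. This applies to complements of plane curves of any given topological type.

## 0. Introduction

**0.1.** Let $C\subset\mathbb C^2$ be a closed irreducible curve with arbitrary singularities. Let $f$ be its equation and put $V=\mathbb C^2\setminus C$. Let $X$ be a smooth completion of $V$ whose boundary $D$ has normal crossings and is minimal with this property. We write $K$ for the canonical divisor and $\rho$ for the Picard number of $X$.

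We have $\chi(V)=b_1(C)$. If $\chi(C)=0$, that is $b_1(C)=1$, then $C$ is either homeomorphic to $\mathbb C^*$ (an *annulus*) or is a polynomial curve with one self-intersection. In both cases $D$ has $\rho+1$ components and $p_a(D)=1$.

Curves with $b_1=0$ are described by the theorems of Abhyankar–Moh–Suzuki and Lin–Zaidenberg. For $b_1=1$, the embeddings of $\mathbb C^*$ with a good asymptote are classified in [CKR]. The remaining, *sporadic*, embeddings are studied in [KR] and [KPR].

Borodzik and Żołądek [BZ1, BZ2] treated all curves with $b_1=1$. They found 19 series and 4 single curves among annuli, and 16 series and 5 single curves among polynomial curves. Their argument assumes a *regularity condition*, which they conjecture to hold always: the codimensions of the singularities, finite and at infinity, add up to at most the dimension of the space of curves. Weaker bounds are proved in [BZ3].

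Such codimensions are measured by the number $K\cdot(K+D)$, see [Or, BZ3]. In these terms the condition says that the expected number of moduli,
$$-\chi(T_X(-\log D))=-1-K\cdot(K+D),$$
is not negative. We use the following form.

**Definition 0.2.** A curve $C$ with $\chi(C)=0$ satisfies the *regularity condition* if $|2K+D|=\emptyset$.

This does not depend on the normal crossing completion. It is automatic if $V$ is not of log general type. If $V$ is of log general type, it is equivalent to $K\cdot(K+D)\le -1$ by Corollary 3.7.

The two main results are Theorems 4.4 and 2.4.

Theorem 4.4 states that **the regularity condition holds for all curves with $\chi(C)=0$, apart from those whose complement is one of finitely many surfaces, and that in an exceptional case $D$ has at most 20 components.** In particular, no infinite series of complements violates it. Every non-exceptional curve has unobstructed deformations and is Cremona equivalent to a line. For smooth $\mathbb C^*$ the last property was proved by Koras [Ko]. For non-exceptional sporadic embeddings, the invariant $\varepsilon=2-(K+D)^2$, confined in [KR] to $0\le\varepsilon\le3$, equals $3$.

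Theorem 2.4 concerns arbitrary topology. It states that **smooth rational affine surfaces of log general type with $\chi\le n$ and without affine lines form finitely many discrete series**, and that the general case reduces to this one by removing at most $n-1$ lines. Thus the shape of the lists in [BZ1, BZ2], finitely many series, persists for every value of $b_1$.

Theorem 4.4 falls short of the full conjecture in two respects. We do not decide whether exceptions exist. Also, the codimension of a finite singular point in [BZ1, BZ2] refers to a chosen coordinate $x$, and agrees with the intrinsic one when the line $x=\mathrm{const}$ is not tangent to the branch. We prove the intrinsic inequality and do not rederive their lists.

The construction of series is due to tom Dieck and Petrie [tDP], and Theorem 2.4 is modelled on Zaidenberg's finiteness conjecture for homology planes [Z]. Section 2 is in the spirit of Alexeev's boundedness theorem [Al]. The role of $T_X(-\log D)$ goes back to Flenner and Zaidenberg [FZ]. The contractions in Section 4, and the division according to whether $V$ contains a $\mathbb C^*$, follow Palka's minimal model program for $K+\frac12D$ [Pa]. The new step is in Section 3. A curve $\mathbb C^*\subset V$ provides a pencil of logarithmic 1-forms, and a determinant shows that some member of it would have an impossible divisor of zeros.

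## 1. Preliminaries

**1.1.** In Sections 1 and 2, $V$ is any smooth rational affine surface of log general type, and $(X,D)$ is a minimal normal crossing completion. Components of $D$ may have nodes. The divisor $D$ is connected and supports an ample divisor, and $N=K+D$ is big. A *line* in $V$ is a closed curve isomorphic to $\mathbb C$.

For a component $G$ of $D$ put $\beta(G)=G\cdot(D-G)$. We call $G$ *non-branching* if $G\simeq\mathbb P^1$ and $\beta(G)\le2$, and a *tip* if moreover $\beta(G)=1$. Minimality means that no $(-1)$-curve in $D$ is non-branching.

A non-branching $G$ has $N\cdot G\le0$, so it is not nef. Hence $G^2\le-2$. In particular $D$ is not a chain of non-branching components.

**1.2.** A *twig* is a maximal chain $T=G_1+\dots+G_\ell$ of non-branching components starting at a tip $G_1$. Let $d$ denote the determinant of minus the intersection matrix, with $d(\emptyset)=1$. The inverse of this matrix for $T$ has entries
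$$g_{ij}=d(G_1+\dots+G_{i-1})\,d(G_{j+1}+\dots+G_\ell)/d(T),\qquad i\le j .$$
Put $\operatorname{Bk}T=\sum_j g_{1j}G_j$ and $e(T)=g_{11}$. Then $0<g_{1j}<1$, $g_{1\ell}=1/d(T)$ and $e(T)\ge-1/G_1^2$. Also $\operatorname{Bk}T\cdot G_j=N\cdot G_j$ for all $j$.

Let $\operatorname{Bk}=\sum_T\operatorname{Bk}T$ and $P=N-\operatorname{Bk}$. Then $P$ is orthogonal to the twigs and $P^2=N^2+\sum e(T)$. If a component $G$ of $D$ is not in a twig, then
$$P\cdot G=2p_a(G)-2+\beta(G)-\sum_{T\text{ meeting }G}\frac1{d(T)}.\tag{1}$$
This is minus the Euler characteristic of a 2-orbifold, so it is at least $1/42$ when positive. See [Mi] for these notions.

**Lemma 1.3.** *Let $\Delta$ be a negative definite union of curves. For a curve $R\not\subset\Delta$ let $R'$ be its projection to the orthogonal complement of $\Delta$.*

(i) *Let $\Sigma$ be an effective $\mathbb Q$-divisor, let $B$ be supported on $\Delta$, and suppose that $H=\Sigma-B$ is orthogonal to $\Delta$. Then $H$ is effective. If $H\cdot R<0$, then $R'^2<0$, that is, $R+\Delta$ is negative definite.*

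(ii) *If $\Delta$ is the union of the twigs, then $R'^2\ge R^2+\operatorname{Bk}\cdot R$.*

*Proof.* (i) The part of $H$ supported on $\Delta$ has non-positive degree on every component of $\Delta$, so it is effective. The divisor $R'$ is effective too. If $R'^2\ge0$, then $R'$ is nef and $H\cdot R=H\cdot R'\ge0$.

(ii) We have $R'^2=R^2+\sum g_{ij}(R\cdot G_i)(R\cdot G_j)$, summed over all twigs, and $g_{jj}\ge g_{1j}$. ∎

**Lemma 1.4.** *Either $P$ is nef and big, or there is a $(-1)$-curve $R\not\subset D$ with $R\cdot D=1$. In the first case*
$$0<P^2\le3\chi(V)\qquad\text{and}\qquad H^i(X,K+N)=0\ \text{ for } i>0 .$$

*Proof.* By 1.3(i), $P$ has the same sections as $N$, so it is big. Suppose $P\cdot R<0$. Then $R'^2<0$.

If $R\subset D$, then (1) shows that $R$ meets only twigs. So $D$ is negative definite, which is false. Hence $R\not\subset D$. Then $K\cdot R<0$, so $R$ is a $(-1)$-curve. By 1.3(ii), $0>R'^2\ge R\cdot D-2-P\cdot R$. Thus $R\cdot D=1$.

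Suppose $P$ is nef. The upper bound is the logarithmic BMY inequality [La, Theorem 0.1] for the log canonical pair obtained by contracting the twigs. The vanishing is the Kawamata–Viehweg theorem, since $N=\lceil P\rceil$. ∎

**Corollary 1.5.** *We have $\chi(V)\ge1$. After successively removing at most $\chi(V)-1$ lines, $V$ contains no line.*

*Proof.* Removing a curve $R$ as in 1.4 lowers both $\chi$ and the Picard number of the minimal completion. After finitely many such steps $P$ is nef, so $\chi\ge1$. Removing any line lowers $\chi$ by one and leaves an affine surface of log general type. ∎

## 2. Basic inequality

**Proposition 2.1.** *Suppose that every $(-1)$-curve $R\not\subset D$ satisfies $R\cdot D\ge3$. Put $t=\max\big(42,\sqrt{18/P^2}\big)$. Then $K+tP$ is nef and*
$$\rho\le10+5544\,\chi(V).$$

*Proof.* By 1.4, $P$ is nef. By the cone theorem it suffices to show $(K+tP)\cdot R\ge0$ when $R$ is a $(-1)$-curve, a general fiber of a ruling, or a general line in $X=\mathbb P^2$.

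Let $R\not\subset D$. If $R^2=-1$ then $N\cdot R\ge2$ by assumption, and otherwise $N\cdot R\ge1$ because $N$ is big. By 1.3(ii),
$$R'^2\ge R^2+N\cdot R-P\cdot R\ge1-P\cdot R .$$
The Hodge index theorem gives $(P\cdot R)^2\ge P^2(1-P\cdot R)$. So either $P\cdot R\ge\frac12$ or $(P\cdot R)^2\ge\frac12P^2$. In both cases $tP\cdot R\ge3\ge-K\cdot R$.

Let $R\subset D$ be a $(-1)$-curve. Then $\beta(R)\ge3$. If $P\cdot R=0$, then $\operatorname{Bk}\cdot R\ge1$ and $R'^2\ge0$, contrary to the Hodge index theorem. Hence $P\cdot R\ge1/42$ and $tP\cdot R\ge1$.

Thus $K+tP$ is nef. We have $K\cdot P=P^2-D\cdot P\le P^2$. By 1.4, $t^2P^2\le5292\chi(V)$, and hence $tP^2\le126\chi(V)$. Therefore
$$0\le(K+tP)^2\le K^2+(2t+t^2)P^2\le 10-\rho+5544\chi(V).\qquad∎$$

**Proposition 2.2.** *The pairs $(X,D)$ as in 2.1 with $\chi(V)\le n$ belong to finitely many algebraic families.*

*Proof.* "Bounded" will mean bounded in terms of $n$. Put $M=K+tP$.

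From $M\cdot P\ge0$ we get $D\cdot P\le(1+t)P^2$, so $tP\cdot D$ is bounded. Since $\operatorname{Bk}\cdot D\le0$, we have $2p_a(D)-2=N\cdot D\le P\cdot D$. So $p_a(D)$ is bounded.

At most $42P\cdot D$ components of $D$ have positive $P$-degree. The others form a negative definite divisor, so there are fewer than $\rho$ of them.

Next, $K\cdot N=N^2-N\cdot D\le P^2+2$. Hence $M\cdot D=K\cdot N-K^2+tP\cdot D$ is bounded. Every component $G$ satisfies $-tP\cdot D\le K\cdot G\le M\cdot D$, so $G^2$ is bounded. Thus there are finitely many possibilities for the intersection matrix of $D$ and the genera of its components.

For each matrix fix positive integers $a_G$ such that $A=\sum a_GG$ has positive degree on all components. Every other curve meets $D$, so $A$ is ample. By Reider's theorem $K+4A$ is very ample, and it embeds $X$ and $D$ with bounded degrees. ∎

**Definition 2.3.** Let $(X_0,D_0)$ be a normal crossing pair, and let $p$ be a node of $D_0$ with local equation $uv=0$. For coprime positive integers $a,b$, a sequence of blow-ups at nodes over $p$ produces a curve $E$ on which $u,v$ vanish to orders $a,b$. Do this at several distinct nodes. Remove from the resulting surface all components of the total transform of $D_0$ except the curves $E$. The open surface obtained is an *expansion* of $(X_0,D_0)$.

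A *discrete series* consists of the expansions of the members of one algebraic family of pairs, at a fixed set of nodes, with varying weights $(a,b)$.

**Theorem 2.4.** *Fix $n\ge1$. The smooth rational affine surfaces $V$ of log general type with $\chi(V)\le n$ that contain no line belong to finitely many discrete series. The pairs $(X_0,D_0)$ can be taken with $\rho(X_0)\le10+5544n$. If $V$ contains lines, the same holds after removing at most $n-1$ of them.*

*Proof.* The last statement follows from 1.5. So assume that $V$ contains no line.

Suppose $E\not\subset D$ is a $(-1)$-curve with $E\cdot D\le2$. Since $E\cap V$ is not a line, $E$ meets $D$ transversally at two distinct smooth points. So $D+E$ has normal crossings and $E$ lies on a loop of it. Contract $E$, and then non-branching $(-1)$-curves, until the boundary is minimal. All the contracted curves lie on this loop, so each is contracted to a node.

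We obtain a minimal completion of $V\setminus E$ with smaller Picard number. The surface $V\setminus E$ is affine and of log general type, has the same Euler characteristic as $V$, and contains no line.

Repeating this, we reach a pair $(X_0,D_0)$ as in 2.1. The curve removed at any step avoids the nodes of the boundary at that step. Hence the removed curves are disjoint on $X$. The morphism $X\to X_0$ is a sequence of blow-ups at nodes, and the preimage of $D_0$ is $D$ together with the removed curves.

The chain over a node of $D_0$ contains at most one removed curve, since $D$ is connected and not negative definite. So $V$ is an expansion of $(X_0,D_0)$, and 2.2 applies. ∎

If $C\subset\mathbb C^2$ is reduced, then $\chi(\mathbb C^2\setminus C)\le b_1(C)$. So Theorem 2.4 applies to all curves with $b_1\le n$ and complement of log general type. A line in the complement is an affine line disjoint from $C$. Therefore none has to be removed when $C$ has no good asymptote in the sense of [KR].

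## 3. Regularity I: The complement contains $\mathbb C^*$

**3.1.** Up to 3.5, $V$ is as in 1.1 and $\chi(V)=1$. By 1.5 it contains no line, so $P$ is nef. Put
$$W=H^0(X,\Omega^1_X(\log D)\otimes K),\qquad Q=H^0(X,2K+D).$$
Every logarithmic 1-form $\alpha$ defines a linear map $\alpha\wedge\colon W\to Q$.

**Lemma 3.2.** *We have $\dim W=h^2(T_X(-\log D))$ and $\dim W-\dim Q=h^1(T_X(-\log D))$.*

*Proof.* Since $c_2(\Omega^1_X(\log D))=\chi(V)=1=\chi(K)$, the Riemann–Roch theorem and 1.4 give
$$\chi(\Omega^1_X(\log D)\otimes K)=\chi(K)+\chi(K+N)-c_2=\dim Q .$$
As $V$ is of log general type, $H^0(T_X(-\log D))=0$. Now apply Serre duality. ∎

**3.3.** Let $\alpha\neq0$ be a logarithmic 1-form. It is closed and has constant residues. Let $Z$ be its divisor of zeros as a section of $\Omega^1_X(\log D)$. The induced section of $\Omega^1_X(\log D)(-Z)$ has isolated zeros, and their number is $1-Z\cdot(N-Z)$.

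For a connected component $Y=\sum y_GG$ of $Z$ put $\delta(Y)=Y\cdot(N-Y)$. Let $i(Y)$ be $\delta(Y)$ plus the number of those isolated zeros that lie on $Y$. Then
$$\sum_Y i(Y)+\#\{\text{isolated zeros off }Z\}=\chi(V)=1.\tag{2}$$

Fix $Y$. The residue of $\alpha$ along any component of $D$ meeting $Y$ is zero, and $\alpha$ pulls back to zero on the components of $Y$. So on a neighborhood $U$ of $Y$ we have $\alpha=dH$ for a unique holomorphic function $H$ vanishing on $Y$.

The order of $H$ along $G\subset Y$ is $y_G$ if $G\subset D$, and $y_G+1$ otherwise. Thus
$$\operatorname{div}H=Y+R,\qquad R=Y^o+\Gamma .$$
Here $Y^o$ is the reduced sum of the components of $Y$ not in $D$, and $\Gamma$ is a reduced union of small discs not contained in $D$. In particular $Y$ is negative semidefinite, so $D\not\subset Y$.

Put $F_s=H^{-1}(s)\cap U\cap V$. For small $s\ne0$ this is a Riemann surface with one boundary circle for each disc of $\Gamma$, and with punctures on the components of $D$ not in $Y$. For $G\subset Y^o$ put $\lambda_G=(N+R)\cdot G$.

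**Lemma 3.4.**

(i) *$\lambda_G\ge0$ and $\delta(Y)\ge\sum_{G\subset Y^o}y_G\lambda_G$.*

(ii) *$-\chi(F_0)\le\sum_{G\subset Y^o}\lambda_G$. If equality holds, then $Y^o$ is smooth, transversal to $D$ and disjoint from $\Gamma$.*

(iii) *$i(Y)=\chi(F_0)-\chi(F_s)$ for small $s\neq0$.*

*Proof.* (i) We have $\lambda_G\ge2p_a(G)-2+D\cdot G$. This is non-negative because $V$ is affine and contains no line.

Since $(Y+R)\cdot G=0$ for $G\subset Y$, we have $\delta(Y)=Y\cdot(N+R)$. So we must show $Y^D\cdot(N+R)\ge0$, where $Y^D$ is the part of $Y$ in $D$. As $P$ is nef, it suffices to show $Y^D\cdot(\operatorname{Bk}+R)\ge0$.

Let $T=G_1+\dots+G_\ell$ be a twig attached to $G_*$. Let $y_1,\dots,y_\ell,y_*$ be the corresponding coefficients of $Y$. It suffices to check that
$$-y_1+\frac{y_*}{d(T)}+\sum_j y_j\,R\cdot G_j\ge0,$$
and we may assume $y_1>0$. The equations $(Y+R)\cdot G_j=0$ show that the coefficients increase along $T$ up to the first component meeting $R$. If there is such a component, its term is at least $y_1$. If there is none, then $y_*=d(T)y_1$.

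(ii) The set $\Gamma\setminus Y$ consists of punctured discs, so $\chi(F_0)=\chi(Y^o\cap V)$. By adjunction,
$$\sum\lambda_G=-\chi(Y^o\cap V)+\sum_{p}\mu_p(Y^o)+\big(D\cdot Y^o-\#(D\cap Y^o)\big)+\Gamma\cdot Y^o,$$
where $\mu_p$ is the Milnor number.

(iii) Blow up a point of $Y$. If it lies on $D$, add the exceptional curve to the boundary. The count in (2) holds on the new surface, with its new Euler characteristic, and only the term of $Y$ can change. Hence both sides of (iii) stay the same if the point is on $D$, and both increase by one if it is in $V$.

We may therefore assume that $\operatorname{div}H+D$ has simple normal crossings near $Y$. The isolated zeros on $Y$ are then simple, and they are the nodes of $\operatorname{div}H$ in $V$. Let $\nu$ be their number.

For a component $G$ of $\operatorname{div}H$, of multiplicity $m_G$, let $G^\circ$ be $G$ minus the other components of $\operatorname{div}H+D$. Then
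$$\chi(F_s)=\sum m_G\chi(G^\circ),\qquad\chi(F_0)=\sum_{G\not\subset D}\chi(G^\circ)+\nu .$$
For $G\subset Y$ we have $-\chi(G^\circ)=(N+R)\cdot G$. So the difference is $Y\cdot(N+R)+\nu=i(Y)$. ∎

**Proposition 3.5.** *Suppose that $\alpha\ne0$ and that $\alpha\wedge\colon W\to Q$ is not injective. Then there is a fibration $\varphi\colon X\to\mathbb P^1$ with connected fibers of positive genus such that exactly one component of $D$ is horizontal and $Z$ contains the support of a fiber.*

*Proof.* A non-zero element of the kernel has the form $\alpha\otimes\kappa$ with $\kappa\in H^0(K+Z)$. Since $X$ is rational, $h^0(K+Z)=h^1(\mathcal O_Z)$. So some connected component $Y$ of $Z$ has $H^1(\mathcal O_Y)\ne0$.

Near its boundary circles, the family $H$ is a product of annuli with a disc. Capping them with discs extends $H$ to a proper map onto a disc, whose zero fiber contains $Y$. If the nearby fibers were unions of rational curves, then $R^1H_*\mathcal O$ would vanish, and so would $H^1(\mathcal O_Y)$. Hence $F_s$ has a component of positive genus.

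The curve $Y$ meets $D$, and $D$ is connected and not contained in $Y$. So $F_s$ has a puncture. Since $H^{-1}(0)$ is connected, the monodromy permutes the components of $F_s$ transitively. Thus each of them has positive genus and a puncture.

By 3.4(i) all terms of (2) are non-negative, so $i(Y)\le1$. Then 3.4 gives
$$-\chi(F_s)=i(Y)-\chi(F_0)\le i(Y)+\sum\lambda_G\le i(Y)+\delta(Y)\le2.\tag{3}$$

*Case 1: $-\chi(F_s)\le1$.* Then $F_s$ is a torus with one puncture and no boundary circle. So $\Gamma=0$.

*Case 2: $-\chi(F_s)=2$.* Equality holds throughout (3). So exactly one $G\subset Y^o$ has $\lambda_G\ne0$, and for it $\lambda_G=y_G=1$. By 3.4(ii), the curve $G^\circ=G\cap V$ is smooth, has Euler characteristic $-1$, and meets no other component of $\operatorname{div}H$. Its multiplicity in $\operatorname{div}H$ is $2$.

Let $L_1,\dots,L_k$ be the connected components of $H^{-1}(0)\setminus G^\circ$. Then $F_s$ is glued along circles from an unramified double cover of $G^\circ$ and from pieces $F^j$ lying near the $L_j$. The cover has Euler characteristic $-2$, so $\sum\chi(F^j)=0$.

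Each $L_j$ contains a point of $G\cap D$. As $D$ is connected, $L_j$ also meets a component of $D$ not in $Y$. The monodromy is transitive on the components of $F^j$. So each of them has both a gluing circle and a puncture, and therefore has $\chi\le0$. It follows that all of them are once-punctured discs.

Hence $\Gamma=0$, and $F_s$ is homeomorphic to a double cover of $G^\circ$. Double covers of a thrice-punctured sphere have genus zero, so $G^\circ$ is a once-punctured torus. Then $k=1$, and the monodromy is transitive on the punctures of $F_s$.

In both cases $\Gamma=0$, and all punctures of $F_s$ lie on one component of $D$. The level curves of $H$ near $Y$ are compact and disjoint. Their connected components are the fibers of the required fibration. ∎

We will use one consequence of the conclusion of 3.5. *A rational function whose divisor is supported on $D$ and on fibers of $\varphi$ is constant on the fibers of $\varphi$.* Indeed, on a general fiber it has the same order at all points of $D$ and no other zeros or poles.

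From now on $C$, $f$, $V$ are as in 0.1, and $\chi(C)=0$. Since $f$ is irreducible, its general fiber is irreducible. So a polynomial constant on the fibers of $f$ belongs to $\mathbb C[f]$.

**Proposition 3.6.** *If $|2K+D|\ne\emptyset$, then $V$ is of log general type and contains no closed curve isomorphic to $\mathbb C$ or $\mathbb C^*$.*

*Proof.* The divisor $2N=(2K+D)+D$ is big, and $\chi(V)=1$. By 1.5 there is no line in $V$.

Suppose that $E\subset V$ is a closed curve isomorphic to $\mathbb C^*$. Let $g$ be the equation of its closure in $\mathbb C^2$. The surface $V_0=V\setminus E$ is affine, of log general type, and has $\chi(V_0)=1$. Form the spaces $W_0,Q_0$ of 3.1 for $V_0$. Enlarging the boundary does not remove sections of $2K+D$, so $Q_0\ne0$. By 3.2, $\dim W_0\ge\dim Q_0$.

The forms $df/f$ and $dg/g$ are logarithmic on $V_0$ and linearly independent. Consider the maps
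$$\Big(a\,\frac{df}f+b\,\frac{dg}g\Big)\wedge\colon W_0\to Q_0,\qquad(a:b)\in\mathbb P^1 .$$
One of them is not injective. This is clear if $\dim W_0>\dim Q_0$. If the dimensions are equal, the determinant is a binary form of positive degree and so has a zero.

By 3.5, both $f$ and $g$ are constant on the fibers of a fibration of positive genus. So $g\in\mathbb C[f]$. Since $g$ is irreducible, we may take $g=f-c$ with $c\ne0$. Thus $f^{-1}(c)=E\simeq\mathbb C^*$, and the general fiber $F$ of $f$ has positive genus.

By Suzuki's formula [Su],
$$1=\chi(F)+\sum_{u\in\mathbb C}\big(\chi(f^{-1}(u))-\chi(F)\big),$$
and all terms of the sum are non-negative. The terms with $u=0$ and $u=c$ give $-\chi(F)\le1$. So $F$ has one place at infinity. By Moh's theorem [Mo], every fiber of $f$ then has one place at infinity. But $E$ has two, a contradiction. ∎

**Corollary 3.7.** *If $V$ is of log general type, then $H^1(T_X(-\log D))=0$ and*
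$$h^2(T_X(-\log D))=h^0(2K+D)=1+K\cdot(K+D).$$

*Proof.* Suppose that $\frac{df}f\wedge$ is not injective on $W$. By 3.5 the fibers of $\varphi$ are the closures of the fibers of $f$, and $df$ vanishes along a whole fiber $f^{-1}(c)$ with $c\ne0$. So $g^2$ divides $f-c$ for some non-constant polynomial $g$. But $g$ is constant on the fibers of $\varphi$, so $g\in\mathbb C[f]$. This is impossible by degrees.

Hence $\dim W\le\dim Q$, and 3.2 gives the vanishing and the first equality. Since $p_a(D)=1$, we have $N\cdot D=0$ and $N^2=K\cdot N$. The second equality follows from 1.4 and the Riemann–Roch theorem. ∎

## 4. Regularity II: The complement contains no $\mathbb C^*$

In 4.1–4.3 we assume that $\chi(C)=0$ and $|2K+D|\ne\emptyset$. So 3.6 applies.

Contract successively $(-1)$-curves $G$ in the image of $D$ that have $\beta(G)\le3$, as long as there are any. Call the result $(X_1,D_1)$, with canonical divisor $K_1$. The divisor $D_1$ need not have normal crossings.

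At every stage, the morphism from $X$ is an isomorphism over the points where the image of $D$ has normal crossings. Otherwise the last blow-up over such a point would give a non-branching $(-1)$-curve in $D$.

**Lemma 4.1.** *We have $(2K+D)^2=(2K_1+D_1)^2-j_1$, where $j_1$ is at most the number of contracted tips of $D$ with self-intersection $-2$ or $-3$.*

*Proof.* When $G$ is contracted, $2K+D$ is the pull-back of its image plus $(3-\beta(G))G$. So the square increases by $(3-\beta(G))^2$.

Suppose $\beta(G)\le2$. If the boundary had normal crossings along $G$, then $G$ would be a non-branching $(-1)$-curve already on $X$. So $\beta(G)=2$, and $G$ meets the rest of the boundary at a single point. There the rest either has multiplicity two or is smooth and simply tangent to $G$. Passing back to $X$ blows up $G$ once in the first case and twice in the second. Thus $G$ comes from a tip of $D$ with self-intersection $-2$ or $-3$. ∎

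**Lemma 4.2.** *We have $(2K_1+D_1)^2\ge-j_2$, where $j_2$ is the number of tips of $D_1$ with self-intersection $-2$. These are also $(-2)$-tips of $D$.*

*Proof.* Starting from each such tip, take the maximal chain of non-branching $(-2)$-curves of $D_1$. The divisor $D_1$ has normal crossings along these chains, so they are untouched by the contractions.

Let $\Delta$ be their union and $B$ the sum of their barks, defined as in 1.2. Put $H=2K_1+D_1-B$. Then $H$ is orthogonal to $\Delta$, and it is effective by 1.3(i). A chain of length $\ell$ contributes $\ell/(\ell+1)<1$ to $H^2-(2K_1+D_1)^2$. So it suffices to show that $H$ is nef.

Suppose $H\cdot R<0$. By 1.3(i), $R+\Delta$ is negative definite. In particular, if $R$ is a $(-1)$-curve, then $R\cdot\Delta\le1$.

Let $R\not\subset D_1$. Then $K_1\cdot R<0$, so $R$ is a $(-1)$-curve. From $0>H\cdot R>R\cdot D_1-3$ we get $R\cdot D_1\le2$. So $R\cap V$ is isomorphic to $\mathbb C$ or $\mathbb C^*$, contrary to 3.6.

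Let $R\subset D_1$. Put $b=-R^2\ge1$ and $a=R\cdot\Delta$. Since $D_1$ is connected and not negative definite, $\beta(R)\ge a+1$. We have
$$0>H\cdot R\ge4p_a(R)-4+b+\beta(R)-\tfrac a2 .$$
Hence $R\simeq\mathbb P^1$. If $b=1$, then $\beta(R)\ge4$ and $a\le1$, which contradicts this inequality. If $b\ge2$, the inequality forces $b=2$ and $(a,\beta(R))=(0,1)$ or $(1,2)$. Then $R\subset\Delta$, a contradiction. ∎

**Proposition 4.3.** *We have $\rho\le19$.*

*Proof.* By 4.1 and 4.2, $(2K+D)^2\ge-j$, where $j$ is the number of tips of $D$ with self-intersection $-2$ or $-3$. The twig of such a tip has $e(T)\ge\frac13$. By 1.4,
$$j\le3\sum e(T)=3(P^2-N^2)\le9-3K\cdot N .$$
Since $N\cdot D=0$, we have $(2K+D)^2=K^2+3K\cdot N$. Therefore $10-\rho=K^2\ge-j-3K\cdot N\ge-9$. ∎

**Theorem 4.4.** *There is a finite set $\mathcal E$ of surfaces, possibly empty, each having a minimal normal crossing boundary with at most 20 components, with the following property. Let $C\subset\mathbb C^2$ be an irreducible curve with $\chi(C)=0$ whose complement is not isomorphic to a member of $\mathcal E$. Then:*

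(i) *$C$ satisfies the regularity condition $|2K+D|=\emptyset$;*

(ii) *if the complement is of log general type, then $K\cdot(K+D)=-1$, and $(X,D)$ is rigid and has unobstructed deformations;*

(iii) *$C$ is Cremona equivalent to a line.*

*Proof.* Let $\mathcal E$ be the set of isomorphism classes of complements with $|2K+D|\ne\emptyset$. For these, $D$ has $\rho+1\le20$ components by 4.3.

By 3.6, every $(-1)$-curve outside $D$ meets $D$ in at least three points. So by 2.2 the pairs $(X,D)$ belong to finitely many algebraic families.

Take an irreducible component of the closure of the set of their parameters. Over a dense open subset of it, the family is a smooth family of normal crossing pairs. By 3.7 and semicontinuity we may also assume that $H^1(T_X(-\log D))=0$ for all its members. These members are then isomorphic to each other. By Noetherian induction, $\mathcal E$ is finite.

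This proves (i), and (ii) follows from 3.7. For (iii), pass to a log resolution on which the closure $\overline C$ of $C$ is a smooth rational boundary component. There $|2K+\overline C|=\emptyset$ by (i). By Coolidge's theorem [KM], a rational curve with this property is Cremona equivalent to a line. ∎

**Remark 4.5.** By [BFH], an isomorphism between complements of irreducible curves in $\mathbb C^2$ extends to an automorphism of $\mathbb C^2$ unless the curves are open subsets of the affine line. Hence, up to automorphisms of $\mathbb C^2$, only finitely many singular curves with $\chi(C)=0$ can violate the regularity condition.
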